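\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathsf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\MM}{\mathbf M}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\texttt{data}}
\allowdisplaybreaks

\title[The sharp range of gradient estimates for mixed problems]{The sharp range of Calder\'on--Zygmund estimates for mixed local and nonlocal problems with measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

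\begin{abstract}
We consider the sum of a $p$-Laplace type operator and an $s$-fractional $q$-Laplace operator with a merely measurable kernel, with right-hand side $-\divo(|F|^{p-2}F)$. For $\gamma>p$ we prove that $F\in L^\gamma$ implies $Du\in L^\gamma$ for every such kernel if and only if
\[
sq\le p+(q-p)_+\min\Big\{1-\frac n\gamma,\ \frac{(p-n)_+}{p-1}\Big\}.
\]
The solution is not assumed to be bounded, and all endpoints are included. For bounded solutions the implication holds if and only if this inequality holds or $sq\le p$. The estimates are valid up to the boundary of Reifenberg flat domains, for nonlinearities that are measurable in one variable and have small BMO seminorm in the others. The smallness required does not depend on the solution or on the nonlocal term.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper concerns equations modelled on
\begin{equation}\label{model}
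-\divo(|Du|^{p-2}Du)+\mathcal Lu=-\divo(|F|^{p-2}F)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is bounded and open, $0<s<1<p,q<\infty$, and
\[
\mathcal Lu(x)=\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{q-2}(u(x)-u(y))K(x,y)\,dy .
\]
The kernel is symmetric, measurable and satisfies
\begin{equation}\label{K}
\Lambda^{-1}\le K(x,y)|x-y|^{n+sq}\le\Lambda .
\end{equation}
We ask for which $\gamma>p$ the implication
\begin{equation}\label{CZ}
F\in L^\gamma\quad\Longrightarrow\quad Du\in L^\gamma
\end{equation}
holds for all such kernels. We show that the answer is exactly
\begin{equation}\label{C}
sq\le p+(q-p)_+\min\Big\{1-\frac n\gamma,\ \frac{(p-n)_+}{p-1}\Big\}.
\end{equation}

\subsection{State of the Art}
For the local equation, \eqref{CZ} fails for general measurable coefficients \cite{Me}. It holds when the nonlinearity is measurable in one variable and has small BMO seminorm in the others \cite{Ki}.

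For mixed problems, De Giorgi--Nash--Moser theory was developed in \cite{GK} for $p=q$ and in \cite{DFZ} for nonstandard growth. De Filippis and Mingione \cite{DM} proved gradient H\"older continuity for measurable kernels when $sq<p$, for bounded solutions if $q>p$. The closest earlier work is that of Byun, Kumar and Lee \cite{BKL}. They proved \eqref{CZ}, in the interior and up to the boundary, under the assumptions
\[
sq<p,\qquad u\in L^\infty\ \text{ if }q>p .
\]
When $q>p$, their BMO and flatness thresholds depend on $\|u\|_{L^\infty}$. Later work treats higher differentiability for the model kernel when $sq<p$ \cite{FLZ}, and systems with $p=q=2$ \cite{AB}. For $sq\ge p$, Biswas and Topp \cite{BT} obtained interior $C^{1,\alpha}$ regularity for translation invariant kernels and bounded sources. We know of no earlier result on \eqref{CZ} for measurable kernels when $sq\geq p$, or for unbounded solutions when $q>p$.

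On the negative side, a Meyers type example for purely nonlocal linear equations is given in \cite{BDKL}. Fractal constructions for the Lavrentiev gap appear in \cite{BDS} and, for nonlocal and mixed energies, in \cite{Ba}.

\subsection{Overview of Analytic Tools}
Let $q>p$. The two operators in \eqref{model} have the same strength at scale $r$ when the oscillation of $u$ is of order $r^\alpha$, where
\begin{equation}\label{alpha}
\alpha:=\frac{sq-p}{q-p}<s .
\end{equation}
In terms of $\alpha$, condition \eqref{C} reads $\alpha\le1-n/\gamma$ and $\alpha\le(p-n)_+/(p-1)$.

We first show that the oscillation is a small multiple of $r^\alpha$ wherever the data are small. This follows by blow-up, in the spirit of \cite{Si}, from a Liouville theorem. For $\alpha\le0$ that theorem rests on the nonlocal De Giorgi method \cite{DKP,Co,DFZ}. For $\alpha>0$ it rests on a bound for the flux across a level set. Next we write $\mathcal Lu$ as a divergence and bound the vector field pointwise by Hedberg's interpolation trick \cite{He,MS}. A Marcinkiewicz type splitting then lets us absorb this field into the estimate for the purely local equation.

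The counterexamples can be pictured as electrical networks. We prescribe a self-similar function $u$ and obtain the kernel from the Hahn--Banach theorem. One part of $u$ is a battery, which builds up a large voltage from many small cells on which $F$ is moderate. Another part is a load, which spends this voltage where $F$ is bounded and $Du$ is very large.

\subsection{Assumptions and Main Results}
We study
\begin{equation}\label{eq}
-\divo A(x,Du)+\mathcal Lu=-\divo(|F|^{p-2}F)\quad\text{in }\Omega ,
\end{equation}
where $A$ is a Carath\'eodory field, of class $C^1$ in $\xi\ne0$, such that
\begin{equation}\label{A}
|A(x,\xi)|+|\partial_\xi A(x,\xi)||\xi|\le\Lambda_0|\xi|^{p-1},\qquad
\partial_\xi A(x,\xi)\zeta\cdot\zeta\ge\Lambda_0^{-1}|\xi|^{p-2}|\zeta|^2 .
\end{equation}
Put $\data=\{n,s,p,q,\Lambda_0,\Lambda\}$, fix $\gamma>p$, and write
\begin{gather*}
[t]^{q-1}=|t|^{q-2}t,\qquad \dd v(x,y)=v(x)-v(y),\qquad d\nu=\frac{dx\,dy}{|x-y|^{n+sq}},\\
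T(v)=\int_{\R^n}\frac{|v(y)|^{q-1}}{(1+|y|)^{n+sq}}\,dy,\qquad
\gamma_0=\max\Big\{p,\frac{n(q-p)}{(1-s)q}\Big\}.
\end{gather*}
Condition \eqref{C} implies $\gamma_0\le\gamma$. The weak form of \eqref{eq} is
\begin{equation}\label{weak}
\int_\Omega A(x,Du)\cdot D\vp\,dx+\iint[\dd u]^{q-1}\dd\vp\,K\,dx\,dy=\int_\Omega|F|^{p-2}F\cdot D\vp\,dx .
\end{equation}

\subsubsection{\textbf{Interior case}}
A local weak solution is a function $u\in W^{1,p}_\loc(\Omega)\cap W^{s,q}_\loc(\Omega)$ with $T(u)<\infty$ that satisfies \eqref{weak} for all $\vp\in W^{1,p}\cap W^{s,q}(\R^n)$ with compact support in $\Omega$.

From $A$ we need only the estimate for the purely local equation. Namely, we assume that there are $c_0,R_0>0$ such that, for $B_r\subset\Omega$ with $r\le R_0$, every solution $w\in W^{1,p}(B_r)$ of $\divo A(x,Dw)=\divo f$ satisfies
\begin{equation}\label{I}
\fint_{B_{r/2}}|Dw|^\gamma dx\le c_0\Big(\fint_{B_r}|Dw|^pdx\Big)^{\gamma/p}+c_0\fint_{B_r}\big(|f|^{\frac\gamma{p-1}}+1\big)dx .
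\end{equation}
For a cylinder $C_r(y)=(y_1-r,y_1+r)\times B_r'(y')$ set
\[
\operatorname{osc}(A;C_r(y))=\fint_{C_r(y)}\sup_{\xi\ne0}|\xi|^{1-p}\Big|A(x,\xi)-\fint_{B'_r(y')}A(x_1,z',\xi)\,dz'\Big|\,dx .
\]
One calls $A$ \emph{$(\delta,R)$-vanishing of codimension one} if this is at most $\delta$ for all $y\in\Omega$ and $r\le R$. Kim \cite{Ki} proved that \eqref{I} holds for such $A$ if $\delta=\delta(n,p,\Lambda_0,\gamma)$ is small.

\begin{theorem}\label{thm:int}
Assume \eqref{K}, \eqref{A} and \eqref{I}. Let $u$ be a local weak solution of \eqref{eq} with $F\in L^\gamma_\loc(\Omega)$. Suppose that either
\begin{enumerate}
\item[(i)] \eqref{C} holds, or
\item[(ii)] $sq\le p$ and $u\in L^\infty_\loc(\Omega)$.
\end{enumerate}
Then $Du\in L^\gamma_\loc(\Omega)$, and for $\Omega_1\Subset\Omega_2\Subset\Omega$,
\[
\|Du\|_{L^\gamma(\Omega_1)}\le C\big(1+\|Du\|_{L^p(\Omega_2)}+\|F\|_{L^\gamma(\Omega_2)}\big).
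\]
The constant depends on $\data,\gamma,c_0,R_0,\Omega_1,\Omega_2,\|u\|_{L^q(\Omega_2)},T(u)$, and on $\|F\|_{L^{\gamma_0}(\Omega_2)}$ in case \textup{(i)} or $\|u\|_{L^\infty(\Omega_2)}$ in case \textup{(ii)}.
\end{theorem}

\subsubsection{\textbf{Boundary case}}
Let $\Omega\Subset\Omega'$ with $\Omega'$ bounded, and let $g\in W^{1,\gamma}(\Omega')\cap W^{s,q}(\Omega')$ with $T(g)<\infty$. A weak solution with exterior datum $g$ is a function $u\in W^{s,q}(\Omega')$ such that $u-g\in W^{1,p}_0(\Omega)$, $u=g$ outside $\Omega$, and \eqref{weak} holds for all $\vp\in W_0^{1,p}(\Omega)\cap W^{s,q}(\R^n)$ vanishing outside $\Omega$. We assume
\begin{equation}\label{D}
|B_r(x)\setminus\Omega|\ge\sigma|B_r|\qquad\text{for all }x\notin\Omega,\ r\le R_0,
\end{equation}
for some $\sigma>0$, and that every solution $w\in W^{1,p}_0(\Omega)$ of $\divo A(x,Dw)=\divo f$ satisfies
\begin{equation}\label{G}
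\int_\Omega|Dw|^\gamma dx\le c_0\int_\Omega\big(|f|^{\frac\gamma{p-1}}+1\big)dx .
\end{equation}

As in \cite[Definition 1.5]{BKL}, the pair $(A,\Omega)$ is \emph{$(\delta,R)$-vanishing of codimension one} if for each $y\in\Omega$ and $r\le R$ the following holds in suitable coordinates. If $\operatorname{dist}(y,\partial\Omega)>\sqrt2r$, then $\operatorname{osc}(A;C_r(y))\le\delta$. Otherwise a boundary point nearest to $y$ is the origin, $\operatorname{osc}(A;C_r(0))\le\delta$, and
\[
C_r(0)\cap\{x_1>\delta r\}\subset\Omega\cap C_r(0)\subset\{x_1>-\delta r\}.
\]

\begin{theorem}\label{thm:glob}
Assume \eqref{K}, \eqref{A}, \eqref{D} and \eqref{G}. The last two hold if $(A,\Omega)$ is $(\delta,R)$-vanishing of codimension one for some $R>0$ and a small $\delta=\delta(n,p,\Lambda_0,\gamma)$. Let $u$ be a weak solution with exterior datum $g$ and $F\in L^\gamma(\Omega)$. Suppose that either
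\begin{enumerate}
\item[(i)] \eqref{C} holds, or
\item[(ii)] $sq\le p$ and $u,g\in L^\infty(\Omega')$.
\end{enumerate}
Then
\[
\|Du\|_{L^\gamma(\Omega)}\le C\big(1+\|F\|_{L^\gamma(\Omega)}\big).
\]
The constant depends on $\data,\gamma,c_0,\sigma,R_0,\Omega,\Omega',\|g\|_{W^{1,\gamma}(\Omega')},\|u\|_{L^q(\Omega')},T(u)$, and on $\|F\|_{L^{\gamma_0}(\Omega)}$ in case \textup{(i)} or the $L^\infty(\Omega')$ norms of $u,g$ in case \textup{(ii)}.
\end{theorem}

\subsubsection{\textbf{Sharpness}}
Condition \eqref{C} always holds if $q\le p$. If $q>p$ and it fails, then one of the two cases below occurs.

\begin{theorem}\label{thm:neg}
Let $q>p$, $\gamma>p$ and $\Omega=B_1$. In each of the following cases there are a symmetric kernel satisfying \eqref{K} for some $\Lambda$, and a weak solution $u$ of \eqref{model} with exterior datum $g$, such that $Du\notin L^\gamma(B_{1/2})$.
\begin{enumerate}
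\item[(a)] $\alpha>(p-n)_+/(p-1)$. Here $F=0$, $g\in C_c^\infty(\R^n)$, and $u$ is bounded and continuous.
\item[(b)] $\alpha>1-n/\gamma$. Here $F\in L^\gamma(B_1)$ and $g=0$.
\end{enumerate}
\end{theorem}

Thus \eqref{CZ} holds for all measurable kernels if and only if \eqref{C} holds. For bounded solutions it holds if and only if \eqref{C} holds or $sq\le p$. Indeed, if $sq>p$ and (a) does not apply, then $p>n$, so the solution in (b) is bounded.

\begin{remark}
For $n=4$, $p=2$, $q=3$, $s=1/2$ we have $sq<p$, and \eqref{CZ} holds for $\gamma\ge8/3$ but fails for $2<\gamma<8/3$. So the boundedness assumption of \cite{BKL} can be dropped for large $\gamma$ and cannot be dropped for small $\gamma$. For $n=2$, $p=3$, $q=5$, $s=4/5$ we have $sq>p$, and \eqref{CZ} holds exactly for $\gamma\ge4$. Case (a) shows that the result of \cite{BT} does not extend to all measurable kernels. In Theorem \ref{thm:neg} the constant $\Lambda$ depends on $\gamma$. We make no claim of sharpness for a fixed $\Lambda$ or for smooth kernels.
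\end{remark}

Section 2 contains three general lemmas. Section 3 proves the decay of the oscillation and the pointwise bound for the nonlocal term. Theorems \ref{thm:int}, \ref{thm:glob} and \ref{thm:neg} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries}

In Sections 2--5, constants $c$ depend only on $\data$, $\gamma$ and auxiliary exponents. Constants $C$ may also depend on the quantities listed in the theorems. We write $(v)_B$ for the mean of $v$ over $B$, and
\[
\omega_\ell(v;x,r)=\Big(\fint_{B_r(x)}|v-(v)_{B_r(x)}|^\ell\,dy\Big)^{1/\ell},\qquad m=\max\{1,q-1\}.
\]
Let $\MM$ be the Hardy--Littlewood maximal operator. For $\ell\ge1$ put $\NN_\ell f=(\MM[(\MM|f|)^\ell])^{1/\ell}$. This operator is sublinear, dominates $\MM|f|$ a.e., and is bounded on $L^r(\R^n)$ for $r>\ell$. For $q>p$ we often use the identities
\begin{equation}\label{id}
(s-\alpha)q=(1-\alpha)p,\qquad sq-\alpha(q-1)=1+(1-\alpha)(p-1).
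\end{equation}

The first lemma is a variant of the pointwise inequalities in \cite{He,MS}.

\begin{lemma}\label{hed}
Let $q>p$, let $x,y$ be Lebesgue points of $v\in W^{1,1}(U)$, and put $r=|x-y|$. Suppose that $B_{2r}(x)\cup B_{2r}(y)\subset U$ and that $\omega_1(v;x,\rho),\omega_1(v;y,\rho)\le M\rho^\alpha$ for $\rho\le2r$. If $0<\tau\le1$ and $\alpha+\tau(1-\alpha)>0$, then
\[
|v(x)-v(y)|\le cM^{1-\tau}r^{\alpha+\tau(1-\alpha)}\big(\MM|1_UDv|(x)+\MM|1_UDv|(y)\big)^\tau .
\]
The choice $\tau=p/q$ is allowed and gives the power $r^s$.
\end{lemma}
\begin{proof}
By telescoping, $|v(x)-v(y)|\le c\sum_{i\ge0}(\omega_1(v;x,2^{1-i}r)+\omega_1(v;y,2^{-i}r))$. By Poincar\'e's inequality, $\omega_1(v;x,\rho)\le(M\rho^\alpha)^{1-\tau}(c\rho\,\MM|1_UDv|(x))^\tau$, and likewise at $y$. The resulting series is geometric.
\end{proof}

\begin{lemma}\label{flux}
Let $V$ be bounded and open, $0<r_0\le1$, and let $U$ be the $2r_0$-neighbourhood of $V$. Let $u\in L^m(U)$ with $T(u)<\infty$. Put $\rho_i=2^{-i}r_0/4$ and
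\[
G(\zeta)=\sum_{i\ge0}\rho_i^{1-sq}\omega_m(u;\zeta,\rho_i)^{q-1}+\|u\|_{L^m(U)}^{q-1}+T(u).
\]
If $G\in L^1(V)$, there is a vector field $f_1$ with $|f_1|\le C(\data,V,r_0)G$ and
\[
\iint[\dd u]^{q-1}\dd\vp\,K\,dx\,dy=\int_Vf_1\cdot D\vp\,d\zeta\qquad\text{for all }\vp\in C_c^\infty(V).
\]
\end{lemma}
\begin{proof}
By the Hahn--Banach theorem in $L^1(V;\R^n)$, it suffices to prove
\[
\iint|\dd u|^{q-1}|\dd\vp|\,d\nu\le C\int_VG|D\vp|\,d\zeta .
\]
Fix $\zeta\in V$ and put $B^i=B_{\rho_i}(\zeta)$, $\omega_i=\omega_m(u;\zeta,\rho_i)$. For $j\le i$, telescoping gives
\[
\fint_{B^i}\fint_{B^j}|\dd u|^{q-1}\le c\Big(\sum_{l=j}^i\omega_l\Big)^{q-1}\le c\sum_{l=j}^i2^{(i-l)/2}\omega_l^{q-1}.
\]
Summing first over $i\ge l$ and $j\le l$, we get
\begin{equation}\label{sum}
\sum_{j\le i}\rho_i\rho_j^{-sq}\fint_{B^i}\fint_{B^j}|\dd u|^{q-1}\le c\sum_l\rho_l^{1-sq}\omega_l^{q-1}\le cG(\zeta).
\end{equation}

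For pairs with $3|x-y|\le\rho_0$ we use the standard bound
\[
|\dd\vp(x,y)|\le c\int_{B_{2|x-y|}(x)}\frac{|D\vp(\zeta)|}{|x-\zeta|^{n-1}}\,d\zeta+c\int_{B_{2|x-y|}(y)}\frac{|D\vp(\zeta)|}{|y-\zeta|^{n-1}}\,d\zeta .
\]
By symmetry and Fubini's theorem, we must integrate $|x-\zeta|^{1-n}|\dd u|^{q-1}d\nu$ over those pairs with $|x-\zeta|<2|x-y|$. For such a pair, let $j$ be the largest index with $3|x-y|\le\rho_j$. Then $x,y\in B^j$. Let $i\ge j$ be the largest index with $x\in B^i$. Then $|x-y|\ge\rho_j/6$ and $|x-\zeta|\ge\rho_i/2$, so the integral is bounded by a multiple of \eqref{sum}.

The remaining pairs contribute at most $C\int_V|\vp|(|u|^{q-1}+T(u))\,dx$. Here we use $|\vp(x)|\le c\int|D\vp(\zeta)||x-\zeta|^{1-n}d\zeta$. The terms $j=0$ of \eqref{sum} show that $\int_V|x-\zeta|^{1-n}|u|^{q-1}dx\le CG(\zeta)$, which completes the proof.
\end{proof}

For $t\ge1$ let $\Psi_t(\lambda)=\min\{\lambda^\gamma,t^{\gamma-p}\lambda^p\}$. This function is doubling uniformly in $t$, and it increases to $\lambda^\gamma$ as $t\to\infty$. Splitting $f$ at height $t$ and using the bounds for $\NN_\ell$ in $L^\gamma$ and $L^p$, we get, for $1\le\ell<p$ and $0<\ep\le1$,
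\begin{equation}\label{modN}
\int\Psi_t(\ep\,\NN_\ell f)\,dx\le c\,\ep^p\int\Psi_t(|f|)\,dx .
\end{equation}

\begin{lemma}\label{mod}
Let $V$ be bounded and open, and let $w\in W^{1,p}(V)$ solve $\divo A(x,Dw)=\divo f$, where $h:=|f|^{1/(p-1)}\in L^p(V)$. Let $w_t\in w+W_0^{1,p}(V)$ solve the same equation with $f1_{\{h\le t\}}$ in place of $f$. Then, for measurable $V'\subset V$ and $\eta\in(0,1)$,
\[
\int_{V'}\Psi_t(|Dw|)\,dx\le c\int_{V'}|Dw_t|^\gamma dx+\eta\int_V\Psi_t(|Dw|)\,dx+c_\eta\int_V\Psi_t(h)\,dx .
\]
\end{lemma}
\begin{proof}
Put $\Delta=|Dw-Dw_t|$ and $\mathcal V=(A(x,Dw)-A(x,Dw_t))\cdot(Dw-Dw_t)$. By \eqref{A}, $(|Dw|+|Dw_t|)^{p-2}\Delta^2\le c\mathcal V$. If $\Delta\ge|Dw|/2$, it follows that $|Dw|^p+\Delta^p\le c\mathcal V$. Otherwise $|Dw|\le2|Dw_t|$. In both cases,
\[
\Psi_t(|Dw|)\le c|Dw_t|^\gamma+ct^{\gamma-p}\mathcal V,\qquad\Delta\le c\mathcal V^{1/p}+|Dw| .
\]
Testing with $w-w_t$ gives $\int_V\mathcal V\le\int_{\{h>t\}}h^{p-1}\Delta$. Hence $\int_V\mathcal V\le c\int_{\{h>t\}}(h^p+h^{p-1}|Dw|)$. On $\{h>t\}$ we have $h^{p-1}|Dw|\le c_\eta h^p+\eta|Dw|^p1_{\{|Dw|>t\}}$. Multiply by $t^{\gamma-p}$ and rename $\eta$.
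\end{proof}

\section{Decay of the Oscillation}

We treat both theorems together. In the setting of Theorem \ref{thm:int}, choose $V$ with $\Omega_1\Subset V\Subset\Omega_2$ and put $g_0=0$. In the setting of Theorem \ref{thm:glob}, let $V=\Omega$. Choose $r_0\le\min\{1,R_0\}$ so that the $2r_0$-neighbourhood $U$ of $V$ is compactly contained in $\Omega_2$, respectively $\Omega'$. In the boundary case put $g_0=\chi g$, where $\chi\in C_c^\infty(\Omega')$ equals $1$ on $U$. In both cases let $z=u-g_0$, so that $z=0$ in $U\setminus\Omega$.

Until Proposition \ref{point} we assume $q>p$. Both (i) and (ii) then imply
\begin{equation}\label{a*}
\alpha\le(p-n)_+/(p-1).
\end{equation}
Define
\[
H(x)=\int_{\R^n}\frac{|\dd g_0(x,y)|^q}{|x-y|^{n+sq}}\,dy,\qquad e=\big(|F|^p1_\Omega+|Dg_0|^p+H\big)1_U .
\]

\begin{lemma}\label{dat}
We have $\|g_0\|_{L^q(\R^n)}+\|H\|_{L^{\gamma/p}(U)}\le C$. In case \textup{(i)}, moreover,
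\begin{equation}\label{morrey}
\rho^{(1-\alpha)p}\fint_{B_\rho(x)}e\,dy\le C\qquad\text{for all $x$ and }\rho\le1 .
\end{equation}
\end{lemma}
\begin{proof}
We have $\omega_1(g_0;x,\rho)\le C\rho^\alpha$ for $\rho\le2$. In case (i) this follows from $\alpha\le1-n/\gamma$, and in case (ii) from $\alpha\le0$. Choose $\tau_-<p/q<\tau_+$ admissible in Lemma \ref{hed}, with $\ell:=\tau_+q<\gamma$, and let $\mathfrak n=\NN_\ell(Dg_0)$. For a.e. $x$ and all $\rho\le1$, that lemma gives
\[
\rho^{-sq}\fint_{B_\rho(x)}|\dd g_0|^q\,dy\le C\rho^{-(1-\alpha)p}\min_\pm\big(\rho^{1-\alpha}\mathfrak n(x)\big)^{\tau_\pm q}.
\]
The sum over dyadic $\rho$ is at most $C\mathfrak n(x)^p$. Lemma \ref{hed} with $\tau=p/q$, averaged over $y\in B_1(x)$, also gives $|g_0|^q\le C(1+\mathfrak n^p)$. Thus $g_0\in L^q$ and $H\le C(1+\mathfrak n^p)$, where $\mathfrak n\in L^\gamma$. Finally, \eqref{morrey} follows from H\"older's inequality, since $\gamma_0\le\gamma$ and $n/\gamma_0\le1-\alpha$.
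\end{proof}

We now rewrite the equation in terms of $z$. Where $|\dd z|>2|\dd g_0|$, the quantities $[\dd u]^{q-1}$ and $[\dd z]^{q-1}$ have the same sign and comparable size. Elsewhere both are bounded by $c|\dd g_0|^{q-1}$. Put $\mathbf a=(A(x,Du)-|F|^{p-2}F)1_\Omega$. Then $v=z$ satisfies
\begin{equation}\label{norm}
\int\mathbf a\cdot D\vp\,dx+\iint\big(b\,[\dd v]^{q-1}+\psi\big)\dd\vp\,d\nu=0,
\end{equation}
where $b$ is symmetric, $\psi$ is antisymmetric, and, in $U$ and with $\kappa=1$,
\begin{equation}\label{struct}
\begin{gathered}
\mathbf a\cdot Dv\ge c^{-1}\kappa|Dv|^p-ce,\qquad|\mathbf a|\le c\kappa^{1/p}(\kappa|Dv|^p+e)^{1/p'},\\
c^{-1}\le b\le c,\qquad\int_{\R^n}\frac{|\psi(x,y)|^{q'}}{|x-y|^{n+sq}}\,dy\le ce(x).
\end{gathered}
\end{equation}
We may test with $\vp=\eta\,\beta(z)$, where $\eta\in C_c^1(U)$ and $\beta$ is Lipschitz, provided that $\beta(0)=0$ or $\operatorname{supp}\eta\subset\Omega$.

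This structure is preserved by $v\mapsto-v$ and by adding constants. By \eqref{id} it is also preserved by the scaling
\begin{equation}\label{scale}
v\mapsto\frac{v(x_0+R\,\cdot)}{MR^\alpha},\qquad\kappa\mapsto M^{p-q}\kappa,\qquad e\mapsto M^{-q}R^{(1-\alpha)p}e(x_0+R\,\cdot).
\end{equation}
For $0\le\kappa\le1$ put $\phi(h)=\kappa h^p+h^q$ and
\[
E(w;r)=\kappa\int_{B_r}|Dw|^pdx+\iint_{B_r\times B_r}|\dd w|^qd\nu,\qquad
Y(w;r)=\int_{B_r}\phi(w)\,dx+T(w)\int_{B_r}w\,dx .
\]

\begin{lemma}\label{cacc}
Let $0<\kappa\le1$, and let $v\in W^{1,p}(B_4)\cap W^{s,q}(B_4)$ with $T(v)<\infty$ satisfy \eqref{norm} and \eqref{struct} in $B_4$, for all $\vp=\eta\,\beta(v)$ with $\beta=0$ on $(-\infty,k]$. Put $w=(v-k)_+$ and $\ep_0=\|e\|_{L^1(B_4)}$. Then, for $1\le r<R\le4$,
\begin{equation}\label{C1}
E(w;r)+\int_{B_r}w\,dx\int_{B_r}(k-v)_+^{q-1}dy\le\frac{c\,Y(w;R)}{(R-r)^{n+q}}+c\ep_0 .
\end{equation}
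Moreover, for $0<h\le1$ and $Y=Y(w;4)+\ep_0$,
\begin{equation}\label{C2}
\iint_{(B_1\cap\{v>k+h\})\times\{v<k\}}|\dd v|^{q-1}d\nu\le c\big(Y^{1/p'}+Y^{1/q'}+T(w)\big)+\frac ch\,\ep_0^{1/q'}Y^{1/q}.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{C1} we follow \cite{DKP,Co}. Take $\vp=\eta^qw$, where $0\le\eta\le1$, $\eta=1$ on $B_r$, $\operatorname{supp}\eta\subset B_{(r+R)/2}$ and $|D\eta|\le c/(R-r)$. Since $(q-1)p'\ge q$, Young's inequality gives
\[
\int\mathbf a\cdot D\vp\ge c^{-1}\kappa\int\eta^q|Dw|^p-c\kappa\int w^p|D\eta|^p-c\ep_0 .
\]
With $\eta_*=\min\{\eta(x),\eta(y)\}$ we have
\[
[\dd v]^{q-1}\dd\vp\ge c^{-1}\eta_*^q\big(|\dd w|^q+w(x)(k-v(y))_+^{q-1}\big)-c(w(x)+w(y))^q|\dd\eta|^q .
\]
This is Young's inequality if both values of $v$ exceed $k$, and is immediate otherwise. We use it on $B_R\times B_R$. If $x\in\operatorname{supp}\eta$ and $y\notin B_R$, then $[\dd v]^{q-1}\dd\vp\ge-w(x)w(y)^{q-1}$ and $c|x-y|\ge(R-r)(1+|y|)$. Finally, $|\iint\psi\,\dd\vp\,d\nu|\le c\ep_0^{1/q'}[\vp]_{W^{s,q}(\R^n)}$, and
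\[
[\vp]_{W^{s,q}(\R^n)}^q\le c\iint_{B_R\times B_R}\eta_*^q|\dd w|^qd\nu+\frac c{(R-r)^q}\int_{B_R}w^q .
\]
The term with $\psi$ can therefore be absorbed, and \eqref{C1} follows. In particular $E(w;3)\le cY$.

For \eqref{C2} take $\vp=\eta\min\{w/h,1\}$, with $\eta=1$ on $B_1$ and $\operatorname{supp}\eta\subset B_2$. By \eqref{struct}, the local term is at least $-c\ep_0/h-cY^{1/p'}$. The term with $\psi$ is at most $c\ep_0^{1/q'}(1+Y^{1/q}/h)$ in absolute value.

If at most one of $v(x),v(y)$ exceeds $k$, then $[\dd v]^{q-1}\dd\vp\ge0$. On the set in \eqref{C2} this quantity equals $|\dd v|^{q-1}$. If both values exceed $k$, then $[\dd v]^{q-1}\dd\vp\ge-|\dd w|^{q-1}|\dd\eta|$. H\"older's inequality on $B_3\times B_3$, and a direct estimate elsewhere, give
\[
\iint|\dd w|^{q-1}|\dd\eta|\,d\nu\le cY^{1/q'}+cT(w).
\]
Since $\ep_0\le Y$, this proves \eqref{C2}.
\end{proof}

\begin{lemma}\label{dg}
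Let $0\le\kappa\le1$, and let $v$ satisfy \eqref{C1} with $\ep_0=0$ at all levels $\ge k$. Put $w=(v-k)_+$. For each $c_1>0$ there is $\ep_1=\ep_1(\data,c_1)>0$ such that, for $h>0$,
\[
T(w)\le c_1\frac{\phi(h)}h\quad\text{and}\quad\int_{B_2}\phi(w)\,dx\le\ep_1\phi(h)\qquad\Longrightarrow\qquad w\le h\ \text{ a.e. in }B_1 .
\]
\end{lemma}
\begin{proof}
Let $r_i=1+2^{-i}$, $w_i=(w-(1-2^{-i})h)_+$ and $y_i=\phi(h)^{-1}\int_{B_{r_i}}\phi(w_i)$. On $A_i=B_{r_i}\cap\{w_{i+1}>0\}$ we have $w_i\ge2^{-i-1}h$. Hence
\[
|A_i|\le c2^{iq}y_i,\qquad Y(w_{i+1};r_i)\le c(1+c_1)2^{iq}\phi(h)y_i .
\]
The Sobolev inequalities for $W^{1,p}$ and $W^{s,q}$ give, for some $\theta>0$,
\[
\phi(h)y_{i+1}\le c|A_i|^\theta\big(E(w_{i+1};r_{i+1})+\phi(h)y_i\big).
\]
By \eqref{C1}, $y_{i+1}\le(1+c_1)c^{i+1}y_i^{1+\theta}$. So $y_i\to0$ if $y_0$ is small.
\end{proof}

Write $v^R=R^{-\alpha}v(R\,\cdot)$. Let $\mathcal S_\kappa$ be the class of functions $v$ on $\R^n$, with $T(v)<\infty$, such that every $v^R$ with $R\ge1$ satisfies \eqref{C1} and \eqref{C2} with $\ep_0=0$ at all levels $k>0$. For such functions \eqref{C2} also holds with $h=0$ and without its last term, by monotone convergence.

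\begin{lemma}[Liouville theorem]\label{liou}
Assume \eqref{a*} and let $0\le\kappa\le1$. Let $v\in\mathcal S_\kappa$ satisfy $\omega_q(v;0,R)\le R^\alpha$ for $R\ge1$, and
\[
\limsup_{R\to\infty}\frac{|\{v\le0\}\cap B_R|}{|B_R|}>0 .
\]
Then $v\le0$ a.e.
\end{lemma}
\begin{proof}
Choose $R_j\to\infty$ along which the density is bounded below. Constants $C$ in this proof are independent of $j$. For $R\in\{R_j,4R_j\}$, the density bound gives $(v^R)_{B_1}\le C$. Since $\alpha<s$, it follows that $\fint_{B_L}(v^R)_+^q\le CL^{sq}$ for $L\ge1$. In particular $T((v^R)_+)\le C$. Lemma \ref{dg} with large $h$ now yields
\begin{equation}\label{sup}
v^{R_j}\le C\quad\text{in }B_4 .
\end{equation}

\textbf{Case 1}: $\alpha<0$. By \eqref{sup}, $v\le CR_j^\alpha$ in $B_{R_j}$. Let $j\to\infty$.

\textbf{Case 2}: $\alpha=0$. By \eqref{sup}, $\mu=\operatorname{ess\,sup}v$ is finite. Suppose that $\mu>0$. Let $0<h<\min\{1,\mu/4\}$, $k=\mu-2h$ and $w=(v^{R_j}-k)_+\le2h$. Then $T(w)\le ch^{q-1}$ and $Y(w;4)\le c\phi(h)\le ch^p$. The density bound and the second term in \eqref{C1} give $\int_{B_2}w\le Ch^p$, with $C$ independent of $h$. Hence $\int_{B_2}\phi(w)\le Ch^{p-1}\phi(h)$. For small $h$, Lemma \ref{dg} gives $v\le\mu-h$ in every $B_{R_j}$, a contradiction.

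\textbf{Case 3}: $\alpha>0$. By \eqref{id} and \eqref{a*},
\[
\lambda:=n-sq+\alpha(q-1)=n-p+\alpha(p-1)\le0 .
\]
Fix $k>0$. Put $w_j=R_j^{-\alpha}(v(R_j\,\cdot)-k)_+$, $Y_j=Y(w_j;4)$, and
\[
\mathcal F=\iint_{\{v>k\}\times\{v<k\}}|\dd v|^{q-1}d\nu .
\]
Scaling \eqref{C2} back, we find
\begin{equation}\label{Fl}
\mathcal F\le c\liminf_{j\to\infty}R_j^\lambda\big(Y_j^{1/p'}+Y_j^{1/q'}+T(w_j)\big).
\end{equation}
The bracket is bounded. Thus $\mathcal F=0$ if $\lambda<0$, and $\mathcal F<\infty$ if $\lambda=0$.

Let $\lambda=0$. For a small fixed $\theta>0$, the sets $E_j=\{v\le0\}\cap(B_{R_j}\setminus B_{\theta R_j})$ have measure at least $R_j^n/C$. Therefore
\[
T(w_j)\le C\iint_{\{v>k\}\times E_j}|\dd v|^{q-1}d\nu\longrightarrow0,
\]
because $\mathcal F<\infty$ and $E_j$ leaves every compact set. Together with \eqref{sup} this gives $Y_j\to0$. So $\mathcal F=0$ by \eqref{Fl}.

Since $\{v<k\}$ has positive measure, $\mathcal F=0$ forces $v\le k$ a.e. As $k>0$ was arbitrary, the proof is complete.
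\end{proof}

\begin{lemma}\label{imp}
For each $\vartheta\in(0,1)$ there is $N=N(\data,\sigma,\vartheta)\ge4$ with the following property. Let $B_{r_0}(x_0)\subset U$, $M\ge1$ and $NR\le r_0$. Suppose that
\begin{gather}
\omega_q(z;x_0,\rho)\le M\rho^\alpha\qquad\text{for }R\le\rho\le r_0,\label{h1}\\
\int_{\R^n\setminus B_{r_0}(x_0)}\frac{|z-(z)_{B_{r_0}(x_0)}|^{q-1}}{|y-x_0|^{n+sq}}\,dy\le M^{q-1}r_0^{\alpha(q-1)-sq},\label{h2}\\
R^{(1-\alpha)p-n}\int_{B_{NR}(x_0)}e\,dy\le M^q/N.\label{h3}
\end{gather}
Then $\omega_q(z;x_0,R)\le\vartheta MR^\alpha$. In the interior case $N$ does not depend on $\sigma$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $N=j$. All other objects, including the equation and the domain, may depend on $j$. Put
\[
v_j=\frac{z_j(x_j+R_j\,\cdot)-(z_j)_{B_{R_j}(x_j)}}{M_jR_j^\alpha}.
\]
By \eqref{scale}, $v_j$ satisfies \eqref{norm} and \eqref{struct} in $B_j$, with $\kappa_j=M_j^{p-q}\le1$ and $\|e_j\|_{L^1(B_j)}\le1/j$. We have $\omega_q(v_j;0,1)>\vartheta$. By \eqref{h1}, \eqref{h2} and $\alpha<s$, for $1\le L\le j$,
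\begin{equation}\label{growth}
\omega_q(v_j;0,L)\le L^\alpha,\qquad\fint_{B_L}|v_j|^q\le cL^{sq},\qquad\int_{|y|>L}\frac{|v_j|^{q-1}}{|y|^{n+sq}}\,dy\le cL^{-s}.
\end{equation}

Along a subsequence, $\kappa_j\to\kappa$ and one of two alternatives holds.
\begin{enumerate}
\item[(1)] $\operatorname{dist}(x_j,\R^n\setminus\Omega_j)/R_j\to\infty$. Then, on each fixed ball and for large $j$, Lemma \ref{cacc} applies to $\pm v_j$ at all levels.
\item[(2)] This ratio is bounded. Then $v_j$ equals a constant $t_j$ outside the rescaled domain. By \eqref{D}, there is $L_0$ such that this set occupies a fraction at least $2^{-n}\sigma$ of $B_L$ for $L_0\le L\le j$. By \eqref{growth}, $t_j$ is bounded, and we may assume $t_j\to t$. Lemma \ref{cacc} applies to $\pm(v_j-t_j)$ at all nonnegative levels.
\end{enumerate}
In either case, apply \eqref{C1} to the rescalings of these functions at level zero. It shows that $[v_j]_{W^{s,q}(B_L)}^q+\kappa_j\|Dv_j\|_{L^p(B_L)}^p$ is bounded in $j$ for each $L$. So a subsequence converges to some $v$ a.e. and in $L^q_\loc$, and also weakly in $W^{1,p}_\loc$ if $\kappa>0$. By \eqref{growth} the tails converge as well. Thus the right-hand sides of \eqref{C1} and \eqref{C2} converge for fixed $h$, while their left-hand sides are lower semicontinuous. Moreover, $\omega_q(v;0,L)\le L^\alpha$ for $L\ge1$, and $\omega_q(v;0,1)\ge\vartheta$.

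In alternative (1), both $v-t$ and $t-v$ belong to $\mathcal S_\kappa$ for every $t\in\R$. At least one of them satisfies the density condition of Lemma \ref{liou}. So for every $t$ either $v\le t$ a.e. or $v\ge t$ a.e., and $v$ is constant.

In alternative (2), $\pm(v-t)\in\mathcal S_\kappa$. By Fatou's lemma, $|\{v=t\}\cap B_L|\ge2^{-n}\sigma|B_L|$ for $L\ge L_0$. Lemma \ref{liou} gives $v=t$.

Both conclusions contradict $\omega_q(v;0,1)\ge\vartheta$.
\end{proof}

\begin{proposition}\label{decay}
Let $x$ lie in the $r_0$-neighbourhood of $V$ and let $0<\rho\le r_0$. Then
\begin{equation}\label{bd}
\omega_q(u;x,\rho)\le C\rho^\alpha .
\end{equation}
Moreover, for each $\ep>0$ there is $C_\ep\ge1$ such that
\begin{equation}\label{small}
C_\ep\,\rho^{(1-\alpha)p}\big(1+\MM e(x)\big)\le1\quad\Longrightarrow\quad\omega_q(u;x,\rho)\le\ep\rho^\alpha .
\end{equation}
\end{proposition}
\begin{proof}
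We first find $M\le C$ such that \eqref{h2} holds and $\omega_q(z;x,\rho)\le M\rho^\alpha$ for all $\rho\le r_0$. In case (ii) this is clear, since $z$ is bounded on $U$ and $\alpha\le0$.

In case (i), let $N$ correspond to $\vartheta=1/2$. Choose $M\ge1$ so large that \eqref{h2} holds, \eqref{h1} holds for $R=r_0/N$, and \eqref{h3} holds for all $R\le r_0/N$. The last requirement can be met by \eqref{morrey}. Let $R$ be the infimum of the radii for which \eqref{h1} holds. If $R>0$, Lemma \ref{imp} gives $\omega_q(z;x,R)\le MR^\alpha/2$. By continuity in the radius, this contradicts the definition of $R$. Hence $R=0$.

Next, by \eqref{id},
\[
\omega_q(g_0;x,\rho)^q\le c\rho^{sq}\fint_{B_\rho(x)}H\le c\rho^{\alpha q}\rho^{(1-\alpha)p}\fint_{B_\rho(x)}e .
\]
Together with \eqref{morrey} in case (i), or the boundedness of $g_0$ in case (ii), this gives \eqref{bd}. For \eqref{small}, apply Lemma \ref{imp} with $\vartheta=\min\{1,\ep\}/(2M)$ and $R=\rho$. If $C_\ep$ is large, the hypothesis of \eqref{small} implies $N\rho\le r_0$, \eqref{h3}, and $\omega_q(g_0;x,\rho)\le\ep\rho^\alpha/2$.
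\end{proof}

We now allow $q\le p$ again, and put $e=0$ in that case. Let $\NN=\NN_\ell$ with
\[
\ell=\max\big\{1,\,m\min\{1,p/q\}\big\}<p .
\]

\begin{proposition}\label{point}
There is a vector field $f_1$ with $\mathcal Lu=-\divo f_1$ in $V$, in the sense of Lemma \ref{flux}, such that for every $\ep>0$,
\[
|f_1|^{\frac1{p-1}}\le\ep\,\NN(1_UDu)+C_\ep(1+\MM e)^{1/p}\qquad\text{a.e. in }V .
\]
The last term is bounded in $L^\gamma(V)$ by $C_\ep(1+\|F\|_{L^\gamma(U\cap\Omega)})$.
\end{proposition}
\begin{proof}
It suffices to prove the bound for the function $G$ of Lemma \ref{flux}. Fix $\zeta\in V$ and write $\mathfrak n=\NN(1_UDu)(\zeta)$, $\omega_i=\omega_m(u;\zeta,\rho_i)$.

If $q\le p$, then $\omega_i\le c\rho_i\mathfrak n$. The terms of $G$ with $\rho_i\le r$ sum to at most $cr^{(1-s)q}\mathfrak n^{q-1}$, and the others to at most $C(r)$. Choose $r$ small.

Let $q>p$. By \eqref{id},
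\[
\rho_i^{1-sq}\omega_i^{q-1}=\rho_i^{-(1-\alpha)(p-1)}(\rho_i^{-\alpha}\omega_i)^{q-1}.
\]
Consider first the indices for which the hypothesis of \eqref{small} fails. By \eqref{bd}, they contribute at most $C_\ep(1+\MM e(\zeta))^{1/p'}$.

For the other indices, $\rho_i^{-\alpha}\omega_i\le\ep$. Also, \eqref{bd} and Lemma \ref{hed} with $\tau=p/q$ give $\omega_i\le C\rho_i^s\mathfrak n^{p/q}$. With $t_i=\rho_i^{1-\alpha}\mathfrak n$, this reads $\rho_i^{-\alpha}\omega_i\le Ct_i^{p/q}$. Since $p/q'>p-1$, these indices contribute at most
\[
C\mathfrak n^{p-1}\sum_it_i^{1-p}\min\{\ep^{q-1},t_i^{p/q'}\}\le C\ep^{\frac qp-1}\mathfrak n^{p-1}.
\]
Rename $\ep$. The last assertion follows from Lemma \ref{dat} and the maximal theorem in $L^{\gamma/p}$.
\end{proof}

\section{Interior Gradient Estimate}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Put $\Xi=1+\|Du\|_{L^p(U)}+\|F\|_{L^\gamma(U)}$. By Proposition \ref{point}, $u$ solves $\divo A(x,Du)=\divo f$ in $V$, where $h=|f|^{1/(p-1)}$ satisfies, for every $\ep\in(0,1)$,
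\[
h\le\ep\,\NN(1_UDu)+h_\ep,\qquad\|h_\ep\|_{L^\gamma(V)}\le C_\ep\Xi .
\]
For $t\ge1$ let $X(B)=\int_B\Psi_t(|Du|)\,dx$. This is finite because $Du\in L^p(U)$.

Let $B_{2r}\subset V$ with $r\le r_0$. On $B_r$ we have $\NN(1_UDu)\le\NN(1_{B_{2r}}Du)+cr^{-n/p}\Xi$. Hence, by \eqref{modN},
\[
\int_{B_r}\Psi_t(h)\,dx\le c\ep^pX(B_{2r})+C_\ep r^{-n\gamma/p}\Xi^\gamma .
\]
Apply Lemma \ref{mod} with $w=u$ on $B_r$ and $V'=B_{r/2}$. The energy estimate gives $\|Dw_t\|_{L^p(B_r)}\le C\Xi$. So \eqref{I} yields
\[
\int_{B_{r/2}}|Dw_t|^\gamma dx\le Cr^{-n\gamma/p}\Xi^\gamma+C\int_{B_r}\Psi_t(h)\,dx .
\]
Choosing first $\eta$ and then $\ep$, we obtain, for every $\theta>0$,
\begin{equation}\label{abs}
X(B_{r/2})\le\theta X(B_{2r})+C_\theta r^{-n\gamma/p}\Xi^\gamma,
\end{equation}
with $C_\theta$ independent of $t$.

We conclude by the absorption argument of \cite{Si}. Let $S<\infty$ be the supremum of $r^{n\gamma/p}X(B_{r/2})$ over all balls with $B_{2r}\subset V$ and $r\le r_0$. Cover $B_{r/2}$ by $c(n)$ balls of radius $r/32$ centred in it, and apply \eqref{abs} to each. This gives $S\le c\theta S+C_\theta\Xi^\gamma$. For small $\theta$ we get $S\le C\Xi^\gamma$. Let $t\to\infty$ and cover $\overline{\Omega_1}$ by finitely many balls.
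\end{proof}

\section{Global Gradient Estimate}

\subsection{The Local Equation}
We first deduce \eqref{G} from the case $q=p$ of \cite{BKL}.

\begin{proposition}
There is $\delta=\delta(n,p,\Lambda_0,\gamma)>0$ such that \eqref{D} and \eqref{G} hold whenever $(A,\Omega)$ is $(\delta,R)$-vanishing of codimension one for some $R>0$.
\end{proposition}
\begin{proof}
Property \eqref{D} is immediate from the flatness condition. For \eqref{G}, use the auxiliary operator $\mathcal L_0$ with exponents $(s,q)=(\frac1{2p},p)$ and kernel $|x-y|^{-n-1/2}$. Theorem 1.6 of \cite{BKL}, with $g=0$ and a finite covering of $\overline\Omega$, states the following. For each $\gamma'>p$ there are $\delta,r_*>0$, depending only on $n,p,\Lambda_0,\gamma'$, such that if $(A,\Omega)$ is $(\delta,r_*)$-vanishing of codimension one, then
\begin{equation}\label{bkl}
\|Dw\|_{L^{\gamma'}(\Omega)}\le C\big(1+\|Dw\|_{L^p(\Omega)}+\|F\|_{L^{\gamma'}(\Omega)}\big)
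\end{equation}
for every solution $w$ of $-\divo A(x,Dw)+\mathcal L_0w=-\divo(|F|^{p-2}F)$ that vanishes outside $\Omega$.

Choose $p=\gamma_{(0)}<\dots<\gamma_{(k)}=\gamma$ with $1/\gamma_{(i)}-1/\gamma_{(i+1)}<1/n$. Take the least of the corresponding values of $\delta$ and of $r_*$. After a dilation we may assume $R\ge r_*$.

Let $w\in W_0^{1,p}(\Omega)$ solve $\divo A(x,Dw)=\divo f$, and extend $w$ by zero. Lemma \ref{flux} gives $\mathcal L_0w=-\divo f_1$ with
\[
|f_1|^{1/(p-1)}\le C(\MM|w|^m)^{1/m}+C\|w\|_{L^p},\qquad m=\max\{1,p-1\}<p .
\]
So $w$ solves the mixed problem with $|F|^{p-2}F=f+f_1$. By \eqref{bkl} and Sobolev's inequality,
\[
\|Dw\|_{L^{\gamma_{(i+1)}}}\le C\big(1+\|Dw\|_{L^{\gamma_{(i)}}}+\||f|^{1/(p-1)}\|_{L^\gamma}\big).
\]
Starting from the energy estimate, we reach \eqref{G} in $k$ steps.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glob}}
The function $z=u-g\in W^{1,p}_0(\Omega)$ solves $\divo A(x,Dz)=\divo f$ with
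\[
f=|F|^{p-2}F-f_1+A(x,Dz)-A(x,Du).
\]
By \eqref{A}, $|A(x,Dz)-A(x,Du)|\le\ep|Du|^{p-1}+c_\ep|Dg|^{p-1}$. Also $1_UDu=1_\Omega Dz+1_UDg$. By Proposition \ref{point}, the function $h=|f|^{1/(p-1)}$ therefore satisfies, for every $\ep\in(0,1)$,
\[
h\le\ep\,\NN(1_\Omega Dz)+h_\ep,\qquad\|h_\ep\|_{L^\gamma(\Omega)}\le C_\ep\big(1+\|F\|_{L^\gamma(\Omega)}\big).
\]
Let $X=\int_\Omega\Psi_t(|Dz|)\,dx<\infty$. Lemma \ref{mod} with $V'=V=\Omega$ and $\eta=1/2$, together with \eqref{G} and \eqref{modN}, gives
\[
X\le C\int_\Omega(\Psi_t(h)+1)\,dx\le C\ep^pX+C_\ep\big(1+\|F\|_{L^\gamma(\Omega)}\big)^\gamma .
\]
Choose $\ep$ so that $C\ep^p\le1/2$, and let $t\to\infty$.\qed

\section{Counterexamples}

Throughout this section $q>p$. Constants $c,C$ may depend on the patterns defined below, but not on the size or the depth of a tree.

\subsection{Patterns and Trees}
Fix an exponent $\beta$ with
\begin{equation}\label{beta}
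\max\Big\{0,\frac{sq-n}{q-1}\Big\}<\beta<s .
\end{equation}
For small $\rho>0$ put $a=\rho^\beta$ and $J=a^{1-q}\rho^{sq-n}$. Then $a\to0$ and $J\to\infty$ as $\rho\to0$. There are two types of pattern:
\[
\text{load: }N=\Big\lfloor\frac1{4a}\Big\rfloor,\ P=\Big\lfloor\frac J2\Big\rfloor;\qquad\qquad
\text{battery: }N=\Big\lceil\frac2a\Big\rceil,\ P=\lceil2J\rceil .
\]
For small $\rho$, the number $\mu=NPa/J$ lies in $[1/32,1/8]$ for a load and in $[4,16]$ for a battery. We also require $a\le1/2$ and $\rho^{sq}a^{1-q}\le1/2$.

Since $NP\rho^n=\mu\rho^{(s-\beta)q}\to0$, we can place $NP+N+1$ disjoint balls of radius $3\rho$ in $B_{1/2}$. Among the concentric balls of radius $\rho$, we call $N+1$ the \emph{reservoirs} $S_0,\dots,S_N$. The others are the \emph{children}, labelled by $(i,j)$ with $1\le i\le N$ and $1\le j\le P$. Let $t_i=-1+2i/N$. Assign the height $t_i$ to $S_i$, and the height $(t_{i-1}+t_i)/2$ to the child $(i,j)$.

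Fix an integer $l\ge2$ with $l(p-1)\ge q$. Let $\phi_0$ be the radial function that equals $1$ on $B_1$, vanishes outside $B_2$, and has radial derivative $-c((t-1)(2-t))^l$ for $1<t<2$. Let $\Phi$ be the sum, over the centres $y$ of our balls, of $\phi_0((\cdot-y)/\rho)$ times the assigned height. Then $|\Phi|\le1$ and $\Phi$ is supported in $B_{1/2}$. The flatness of $\Phi$ at its critical points plays the same role as for the test functions in \cite{KKL}.

\begin{lemma}\label{prof}
The function $\divo(|D\Phi|^{p-2}D\Phi)$ is bounded, and
\[
\Big|\int_{B_1\setminus B_\ep(x)}\frac{[\Phi(x)-\Phi(y)]^{q-1}}{|x-y|^{n+sq}}\,dy\Big|\le C\qquad\text{for }x\in B_1,\ \ep>0 .
\]
\end{lemma}
\begin{proof}
The function $|D\Phi|^{1/l}$ is Lipschitz, and $|D^2\Phi|\le C|D\Phi|^{1-1/l}$. Hence $|D\Phi|^{p-2}D\Phi$ is Lipschitz.

For the second claim we may assume $x\in B_{3/4}$ and restrict the integral to $y=x+h$ with $|h|<1/4$. Put $\tau=|D\Phi(x)|^{1/l}$. If $|h|\ge\tau$, then $|\Phi(x+h)-\Phi(x)|^{q-1}\le C|h|^{(l+1)(q-1)}\le C|h|^q$. If $|h|<\tau$, then $\Phi(x+h)-\Phi(x)=D\Phi(x)\cdot h+O(\tau^{l-1}|h|^2)$. For $q<2$ we have $|[t+t']^{q-1}-[t]^{q-1}|\le C|t|^{q-2}|t'|$, and for $q\ge2$ the map $t\mapsto[t]^{q-1}$ is $C^1$. In both cases,
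\[
\big|[\Phi(x+h)-\Phi(x)]^{q-1}-[D\Phi(x)\cdot h]^{q-1}\big|\le C|h|^q\big(1+|\cos\angle(h,D\Phi(x))|^{q-2}\big).
\]
These bounds are integrable against $|h|^{-n-sq}dh$ near the origin. The odd term $[D\Phi(x)\cdot h]^{q-1}$ integrates to zero over annuli.
\end{proof}

A \emph{cell} is a ball $Q=B_{r_Q}(x_Q)$ with an amplitude $a_Q>0$. Its profile is $\Phi_Q=a_Q\Phi((\cdot-x_Q)/r_Q)$. Its reservoirs $S_i(Q)$ and children $Q_{ij}$ are the images of those of the pattern, and each child is a cell of amplitude $a\,a_Q$. A \emph{tree} consists of a root $Q_0$ and all its descendants up to a given generation, possibly infinite. The cells of the last generation are the \emph{leaves}.

The function of a tree is $u=\sum_Q\Phi_Q$. The gradients $D\Phi_Q$ are nonzero on disjoint sets. On a cell $Q$ the profiles of its ancestors add up to a constant $b_Q$, and
\[
|u-b_Q|\le2a_Q\ \text{ on }Q,\qquad u=b_Q+t_ia_Q\ \text{ on }S_i(Q),\qquad u=b_Q\ \text{ on }Z_Q:=Q\setminus\tfrac12Q .
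\]
Put $j_Q=a_Q^{q-1}r_Q^{n-sq}$ and $\Theta_Q=a_Qr_Q^{-\alpha}$. Then $j_{Q'}=j_Q/J$ for each child $Q'$ of $Q$, and
\begin{equation}\label{gen}
a_Q^{p-1}r_Q^{n-p}=\Theta_Q^{p-q}j_Q,\qquad\sum_{Q\text{ of generation }k}a_Qj_Q=\mu^ka_{Q_0}j_{Q_0}.
\end{equation}
For $\vp\in C_c^\infty(\R^n)$ write $\av E=\fint_E\vp$ and $O_Q=\fint_Q|\vp-\av{Z_Q}|$.

\begin{lemma}\label{leak}
Let $u$ be the function of a tree with $\Theta_Q\ge1$ for all cells. Then
\begin{equation}\label{en}
\|Du\|_{L^p}^p+[u]_{W^{s,q}(\R^n)}^q\le C\sum_Qa_Qj_Q .
\end{equation}
If this sum is finite, then
\[
\Big|\int_{Q_0}|Du|^{p-2}Du\cdot D\vp\,dx\Big|+\Big|\iint_{Q_0\times Q_0}[\dd u]^{q-1}\dd\vp\,d\nu\Big|\le C\sum_Qj_QO_Q .
\]
\end{lemma}
\begin{proof}
The local terms split over the cells. They are estimated by \eqref{gen}, an integration by parts, and Lemma \ref{prof}.

Up to a null set, $Q_0\times Q_0$ is the disjoint union of the sets $\Pi_Q=(Q\times Q)\setminus\bigcup_{Q'}(Q'\times Q')$, where $Q'$ runs over the children of $Q$ in the tree. On $\Pi_Q$ we have $\dd u=\dd\Phi_Q$, unless one of the two points lies in some $\frac12Q'$. In that case $|x-y|\ge\rho r_Q/2$ and $|\dd u|+|\dd\Phi_Q|\le6a_Q$. Since $u$ is supported in $\frac12Q_0$, this proves \eqref{en}. Since $\dd\Phi_Q=0$ on $Q'\times Q'$, it also gives
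\[
\Big|\iint_{\Pi_Q}[\dd u]^{q-1}\dd\vp\,d\nu-\iint_{Q\times Q}[\dd\Phi_Q]^{q-1}\dd\vp\,d\nu\Big|\le Cj_QO_Q .
\]
In the second integral replace $\vp$ by $\vp-\av{Z_Q}$ and use antisymmetry. By Lemma \ref{prof}, that integral is at most $Cj_QO_Q$ in absolute value.
\end{proof}

\subsection{One-sided Inequalities}
Let $u$ now be a function on $\R^n$ that agrees with the function of a tree on its root. Let $\Sigma_Q$ be the union of the reservoirs of $Q$ and of its children in the tree. Define
\[
\DD(\vp)=\iint\big([\dd u]^{q-1}\dd\vp\big)_+d\nu,\qquad\DD_Q=\iint_{\Sigma_Q\times\R^n}\big([\dd u]^{q-1}\dd\vp\big)_+d\nu .
\]
Reservoirs of different cells are disjoint, so $\sum_Q\DD_Q\le2\DD(\vp)$. This remains true for a sum over several trees with disjoint roots.

\begin{lemma}\label{one}
For a load tree,
\[
\sum_Qj_QO_Q\le Cj_{Q_0}O_{Q_0}+C\sum_Q\DD_Q .
\]
For a finite battery tree,
\[
\sum_Qj_QO_Q\le C\sum_{Q\text{ leaf}}j_QO_Q+C\sum_Q\DD_Q .
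\]
\end{lemma}
\begin{proof}
Fix a cell $Q$ that is not a leaf, and put $\ep_Q=\DD_Q/j_Q$. Let $S\subset\Sigma_Q$ be a reservoir and let $E\subset Q$ satisfy $|E|\ge c|Q|$. Restricting $\DD_Q$ to $S\times E$, we see that
\begin{equation}\label{cmp}
\begin{aligned}
u|_S\ge u|_E+ca_Q&\quad\Longrightarrow\quad\fint_E(\av S-\vp)_+\le C\ep_Q,\\
u|_S\le u|_E-ca_Q&\quad\Longrightarrow\quad\fint_E(\vp-\av S)_+\le C\ep_Q .
\end{aligned}
\end{equation}
For any sets $S^\pm$ we have the pointwise inequality
\begin{equation}\label{pt}
|\vp-\av{S^+}|\le\av{S^-}-\av{S^+}+(\vp-\av{S^-})_++2(\av{S^+}-\vp)_+ .
\end{equation}
Hence, if $S^\pm\subset\Sigma_Q$ are reservoirs with $u|_{S^-}+ca_Q\le u|_E\le u|_{S^+}-ca_Q$, then
\begin{equation}\label{sand}
\fint_E|\vp-\av{S^+}|\le\av{S^-}-\av{S^+}+C\ep_Q .
\end{equation}
For every cell put $V_Q=\av{S_0(Q)}-\av{S_N(Q)}$, so that $|V_Q|\le CO_Q$. For the fixed cell write $S_i=S_i(Q)$ and $W_i=\av{S_{i-1}}-\av{S_i}$, so that $\sum_iW_i=V_Q$.

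\textbf{Case 1}: \emph{load}. Since $2a\le1/(2N)$, the values of $u$ on $Q_{ij}$ lie between its values on $S_{i-1}$ and $S_i$, with margin $a_Q/(2N)$. By \eqref{sand}, $W_i+C\ep_Q\ge0$ and $O_{Q_{ij}}\le C(W_i+C\ep_Q)$. By \eqref{cmp}, $(V_{Q_{ij}})_+\le W_i+C\ep_Q$. Summing over the children and using $P/J\le1/2$, we get
\[
\sum_{Q'}j_{Q'}(V_{Q'})_+\le\tfrac12j_Q(V_Q)_++C\DD_Q,\qquad\sum_{Q'}j_{Q'}O_{Q'}\le Cj_Q(V_Q)_++C\DD_Q .
\]
Summing over the generations proves the first claim.

\textbf{Case 2}: \emph{battery}. Since $a\ge2/N$, the value of $u$ on $S_N(Q_{ij})$ exceeds that on $S_i$ by at least $a_Q/N$. Likewise its value on $S_0(Q_{ij})$ is below that on $S_{i-1}$ by at least $a_Q/N$. By \eqref{cmp},
\begin{equation}\label{chain}
\av{S_N(Q_{ij})}\le\av{S_i}+C\ep_Q,\qquad\av{S_0(Q_{ij})}\ge\av{S_{i-1}}-C\ep_Q .
\end{equation}
Thus $W_i\le V_{Q_{ij}}+C\ep_Q$. Since $P/J\ge2$,
\[
j_Q(V_Q)_+\le\tfrac12\sum_{Q'}j_{Q'}(V_{Q'})_++C\DD_Q .
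\]
Summing over all cells that are not leaves, we get
\begin{equation}\label{V}
\sum_Qj_Q(V_Q)_+\le C\sum_{Q\text{ leaf}}j_QO_Q+C\sum_Q\DD_Q .
\end{equation}

Next let $E=Q\setminus\bigcup_{Q'}\frac12Q'$, on which $|u-b_Q|\le a_Q$. Apply \eqref{sand} with $S^-=S_0(Q_{11})$ and $S^+=S_N(Q_{N1})$. By \eqref{chain}, $\av{S^-}-\av{S^+}\le\sum_iV_{Q_{i1}}+C\ep_Q$. The set $E$ contains $Z_Q$ and every $Z_{Q'}$, so
\[
O_Q\le C\fint_E|\vp-\av{S^+}|+\rho^n\sum_{Q'}O_{Q'} .
\]
Since $\rho^nJ=\rho^{sq}a^{1-q}\le1/2$, it follows that
\[
j_QO_Q\le C\sum_{Q'}j_{Q'}(V_{Q'})_++C\DD_Q+\tfrac12\sum_{Q'}j_{Q'}O_{Q'} .
\]
Sum over $Q$ and use \eqref{V}.
\end{proof}

The next lemma turns such inequalities into an equation. Put
\[
\mathcal B(\vp)=\int_{B_1}|Du|^{p-2}Du\cdot D\vp\,dx+\iint[\dd u]^{q-1}\dd\vp\,d\nu .
\]

\begin{lemma}\label{hb}
Let $u\in W^{1,p}(B_1)\cap W^{s,q}(\R^n)$ and $0\le h\in L^{p'}(B_1)$. Suppose that
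\begin{equation}\label{HB}
|\mathcal B(\vp)|\le C_0\DD(\vp)+C_0\int_{B_1}h|D\vp|\,dx\qquad\text{for all }\vp\in C_c^\infty(B_1).
\end{equation}
Then $u$ solves \eqref{model} in $B_1$ for some $F$ with $|F|^{p-1}\le C_0h$ and some symmetric kernel with $1\le K(x,y)|x-y|^{n+sq}\le1+C_0$.
\end{lemma}
\begin{proof}
Map $\vp$ to $([\dd u]^{q-1}\dd\vp,\,hD\vp)\in L^1(\nu)\times L^1(B_1;\R^n)$. By \eqref{HB}, $-\mathcal B$ defines a linear functional on the image. It is dominated by the sublinear functional $(\xi,\zeta)\mapsto C_0\int\xi_+d\nu+C_0\int|\zeta|\,dx$. Extend it by the Hahn--Banach theorem. The extension is represented by functions $b$ and $\mathbf e$ with $0\le b\le C_0$ and $|\mathbf e|\le C_0$. Thus
\[
\mathcal B(\vp)+\iint b\,[\dd u]^{q-1}\dd\vp\,d\nu=-\int_{B_1}h\,\mathbf e\cdot D\vp\,dx .
\]
We may replace $b$ by its symmetric part. Take $K=(1+b)|x-y|^{-n-sq}$ and $|F|^{p-2}F=-h\mathbf e$. By dilation and mollification, the identity extends to all admissible test functions.
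\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}

\textbf{Case (a).} By \eqref{id}, the hypothesis says that $\alpha>0$ and $\alpha>(sq-n)/(q-1)$. Moreover $(s-\alpha)q=(1-\alpha)p<(1-\alpha)\gamma$. So we can choose $\beta<\alpha$ satisfying \eqref{beta} and $(s-\beta)q<(1-\beta)\gamma$.

Take the infinite load tree with root $B_1$ and amplitude $1$. Let $g\in C_c^\infty(\R^n\setminus\overline{B_2})$ equal $3$ on one ball and $-3$ on another. Let $u$ be the sum of $g$ and the function of the tree. It is bounded and continuous. Since $\beta<\alpha$, all $\Theta_Q\ge1$. Since $\mu\le1/8$, \eqref{gen} and \eqref{en} give $u\in W^{1,p}\cap W^{s,q}(\R^n)$. On the other hand, for small $\rho$,
\[
\int_{B_{1/2}}|Du|^\gamma dx=c\sum_{k\ge0}\big(\mu\rho^{(s-\beta)q-(1-\beta)\gamma}\big)^k=\infty .
\]

Let $\vp\in C_c^\infty(B_1)$. We have $|u|\le2$ in $B_1$. Restricting $\DD(\vp)$ to pairs with one point in $B_1$ and the other in $\{g=\pm3\}$, we get $\|\vp\|_{L^1}\le C\DD(\vp)$. Since $u=0$ in $B_2\setminus B_{1/2}$, the pairs outside $B_1\times B_1$ contribute at most $C\|\vp\|_{L^1}$ to $\mathcal B(\vp)$. Also $O_{B_1}\le C\|\vp\|_{L^1}$. Lemmas \ref{leak} and \ref{one} now give \eqref{HB} with $h=0$, and Lemma \ref{hb} applies.

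\medskip
\textbf{Case (b).} Here $n-(1-\alpha)\gamma>0$.

\textbf{Step 1}: \emph{One block}. Choose $\alpha<\beta_L<\beta_B$, both satisfying \eqref{beta}, and put
\[
\theta_L=\frac{1-\alpha}{\beta_L-\alpha}>\theta_B=\frac{1-\alpha}{\beta_B-\alpha}.
\]
Fix $\eta\in(0,1)$ with $2\eta<(\gamma-p)(\theta_L-\theta_B)$. Take a load pattern with exponent $\beta_L$ and a battery pattern with exponent $\beta_B$. In both, take $\rho$ so small that $32\le\rho^{-\eta(\beta-\alpha)}$.

Given $\Theta\ge4$ and $r\le1$, let $M=\Theta r^\alpha$. A \emph{block} consists of two trees, whose roots are disjoint balls of radius $r$ inside a ball of radius $2r$. One is a battery with root $Q_B$ and amplitude $M$. The other is a load with root $Q_L$ and amplitude $M/4$.

The number $\Theta_Q$ is multiplied by $\rho^{\beta-\alpha}<1$ in each generation. We stop each tree at the last generation $k$ with $\Theta_Q\ge1$. Then $32^k\le\Theta^\eta$. On the leaves, $1\le\Theta_Q\le C$. So $a_Q/r_Q$ is comparable to $r^{\alpha-1}\Theta^{\theta_L}$ on the leaves of the load, and to $r^{\alpha-1}\Theta^{\theta_B}$ on those of the battery. For both roots, $a_Qj_Q$ is comparable to $\Theta^qr^{n-(1-\alpha)p}$. Hence \eqref{gen} gives
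\begin{align}
\int_{Q_L}|Du|^\gamma dx&\ge c\,r^{n-(1-\alpha)\gamma}\,\Theta^{q-\eta+(\gamma-p)\theta_L},\label{low}\\
\mathcal E:=\sum_{Q}a_Qj_Q+\sum_{\text{battery leaves}}\Big(\frac{a_Q}{r_Q}\Big)^\gamma|Q|&\le C\,r^{n-(1-\alpha)\gamma}\,\Theta^{q+\eta+(\gamma-p)\theta_B}.\notag
\end{align}
Choose $r=r(\Theta)$ so that the right-hand side of \eqref{low} equals $c$. As $\Theta\to\infty$, we then have $r\to0$ and $\mathcal E\to0$. Also $M^{q-1}r^n\le r^n+M^qr^n\le r^n+\mathcal E\to0$.

\textbf{Step 2}: \emph{Infinitely many blocks}. Fix disjoint balls $B^i=B_{d_i}(x_i)\subset B_{1/2}$, $i\ge1$. Place a block in $B_{2r_i}(x_i)$, with its parameter $\Theta$ so large that
\begin{equation}\label{choice}
4r_i<d_i,\qquad\mathcal E_i\le2^{-i},\qquad M_i^{q-1}r_i^nd_i^{-n-sq}\le2^{-i}.
\end{equation}
Let $u$ be the sum of the functions of all the trees. By \eqref{en}, $u\in W_0^{1,p}(B_1)\cap W^{s,q}(\R^n)$. By \eqref{low}, $Du\notin L^\gamma(B_{1/2})$. By \eqref{choice},
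\[
h:=1+\sum_{\text{battery leaves}}(a_Q/r_Q)^{p-1}1_Q\in L^{\gamma/(p-1)}(B_1).
\]
It remains to prove \eqref{HB} with this $h$.

\textbf{Step 3}: \emph{Verification of \eqref{HB}}. Let $\vp\in C_c^\infty(B_1)$. On a battery leaf, Poincar\'e's inequality and \eqref{gen} give $j_QO_Q\le C\int_Qh|D\vp|$. By Lemma \ref{one},
\begin{equation}\label{bat}
\sum_{\text{battery cells}}j_QO_Q\le C\DD(\vp)+C\int_{B_1}h|D\vp|\,dx .
\end{equation}
For the $i$-th block put $S^-=S_0(Q_B)$, $S^+=S_N(Q_B)$, $c_i=\av{S^+}$ and
\[
I_i=M_i^{q-1}r_i^n\int_{\R^n}\frac{|\vp(y)-c_i|}{(r_i+|y-x_i|)^{n+sq}}\,dy .
\]
Then $j_{Q_L}O_{Q_L}\le CI_i$.

Consider the pairs that do not lie in $Q\times Q$ for any root $Q$. For them we use $|\dd u|^{q-1}\le C(|u(x)|^{q-1}+|u(y)|^{q-1})$. If $u(x)\ne0$, then $x\in\frac12Q$ for a root $Q$ of some block $i$, and $y\notin Q$. Hence $|x-y|\ge c(r_i+|y-x_i|)$. So these pairs contribute at most $C\sum_iI_i$ to $\mathcal B(\vp)$. By Lemmas \ref{leak} and \ref{one} and by \eqref{bat},
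\begin{equation}\label{last}
|\mathcal B(\vp)|\le C\DD(\vp)+C\int_{B_1}h|D\vp|\,dx+C\sum_iI_i .
\end{equation}

We split $I_i$ into three parts. The part over $Q_B$ is at most $Cj_{Q_B}O_{Q_B}$.

On $B^i\setminus Q_B$ we have $|u|\le M_i/2$, while $u=\pm M_i$ on $S^\pm$. Use \eqref{pt} and restrict $\DD_{Q_B}$ to $S^\pm\times(B^i\setminus Q_B)$. This bounds the part over $B^i\setminus Q_B$ by $Cj_{Q_B}O_{Q_B}+C\DD_{Q_B}$.

The part outside $B^i$ is at most $CM_i^{q-1}r_i^nd_i^{-sq}(|c_i|+d_i^{-n}\|\vp\|_{L^1})$, and
\[
|c_i|\le\fint_{B^i\setminus\frac12B^i}|\vp-c_i|\,dy+Cd_i^{-n}\|\vp\|_{L^1}.
\]
The contribution of this mean is controlled by the part of $I_i$ over $B^i\setminus Q_B$. In view of \eqref{choice}, we obtain
\[
I_i\le Cj_{Q_B}O_{Q_B}+C\DD_{Q_B}+C2^{-i}\|\vp\|_{L^1}.
\]
Now sum over $i$, and use \eqref{bat} and $\|\vp\|_{L^1}\le C\int h|D\vp|$. Then \eqref{last} becomes \eqref{HB}. Lemma \ref{hb} provides the kernel and a field $F\in L^\gamma(B_1)$.\qed

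\begin{thebibliography}{99}

\bibitem{AB} C.~A. Antonini and P.~Baroni, \emph{Partial regularity for vectorial local-nonlocal problems}, arXiv:2607.15795.

\bibitem{Ba} A.~Kh. Balci, \emph{Nonlocal and mixed models with Lavrentiev gap}, arXiv:2312.05604.

\bibitem{BDKL} A.~Kh. Balci, L.~Diening, M.~Kassmann and H.-S. Lee, \emph{Nonlocal Meyers' example}, arXiv:2505.07786.

\bibitem{BDS} A.~Kh. Balci, L.~Diening and M.~Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 180.

\bibitem{BT} A.~Biswas and E.~Topp, \emph{Interior $C^{1,\alpha}$ regularity of mixed local-nonlocal $(p,q)$-energy minimizers for $p\le sq$}, arXiv:2512.07481.

\bibitem{BKL} S.-S. Byun, D.~Kumar and H.-S. Lee, \emph{Global gradient estimates for the mixed local and nonlocal problems with measurable nonlinearities}, Calc. Var. Partial Differential Equations \textbf{63} (2024). Numbering refers to arXiv:2303.17259.

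\bibitem{Co} M.~Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. \textbf{272} (2017), 4762--4837.

\bibitem{DM} C.~De Filippis and G.~Mingione, \emph{Gradient regularity in mixed local and nonlocal problems}, Math. Ann. \textbf{388} (2024), 261--328.

\bibitem{DKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{33} (2016), 1279--1299.

\bibitem{DFZ} M.~Ding, Y.~Fang and C.~Zhang, \emph{Local behaviour of the mixed local and nonlocal problems with nonstandard growth}, arXiv:2304.00778.

\bibitem{FLZ} Y.~Fang, D.~Li and C.~Zhang, \emph{Higher Sobolev regularity for mixed local and nonlocal equations with nonstandard growth}, arXiv:2501.09487.

\bibitem{GK} P.~Garain and J.~Kinnunen, \emph{On the regularity theory for mixed local and nonlocal quasilinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5393--5423.

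\bibitem{He} L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{Ki} Y.~Kim, \emph{Gradient estimates for elliptic equations with measurable nonlinearities}, J. Math. Pures Appl. (9) \textbf{114} (2018), 118--145.

\bibitem{KKL} J.~Korvenp\"a\"a, T.~Kuusi and E.~Lindgren, \emph{Equivalence of solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl. (9) \textbf{132} (2019), 1--26.

\bibitem{MS} V.~Maz'ya and T.~Shaposhnikova, \emph{On pointwise interpolation inequalities for derivatives}, Math. Bohem. \textbf{124} (1999), 131--148.

\bibitem{Me} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{17} (1963), 189--206.

\bibitem{Si} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

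\end{thebibliography}
\end{document}
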